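# Uniqueness, convergence and oscillation in the two-habitat Fisher model with logistic competition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamel, Lavigne and Roques showed that, for a symmetric two-habitat selection–mutation–migration system with symmetric data, the sign of a principal eigenvalue $\lambda$ separates extinction from weak persistence. They conjectured that the population size tends to $-\lambda$ when $\lambda<0$. We prove this conjecture and then drop the symmetry assumptions. For all parameters and all integrable data, $\lambda<0$ gives uniform persistence and a unique positive steady state, and $\lambda\ge0$ gives extinction at a sharp rate. The steady state attracts every solution under explicit conditions that do not involve the growth rates or the dimension. Some condition is necessary: if the two selection strengths differ, however slightly, time-periodic solutions exist in high dimension.

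## 1. Introduction

### The model

For $d\ge2$ habitats and $x\in\mathbb R^n$, consider
$$
\partial_tu_i=\frac{\mu^2}{2}\Delta u_i+\Big(r_i-\frac{g_i}{2}|x-O_i|^2-N_i(t)\Big)u_i-\delta_{ii}u_i+\sum_{j\ne i}\delta_{ij}u_j,\qquad N_i=\int u_i\,dx. \tag{1}
$$
Here $\mu,g_i,\delta_{ij}>0$, $r_i\in\mathbb R$ and $O_i\in\mathbb R^n$. The initial datum $u^0$ is any nonzero nonnegative element of $X=L^1(\mathbb R^n)^d$, and $\|\cdot\|$ denotes the $L^1$ norm. Let $L$ be the linear part of (1) and $-\lambda$ its principal eigenvalue.

For $d=2$, put $m_D=|O_1-O_2|^2/2$. The *symmetric model* has $d=2$, $g_i=1$, $r_1=r_2$ and all $\delta_{ij}=\delta$. A *symmetric datum* satisfies $u_2^0=u_1^0\circ\iota$, where $\iota$ is the reflection exchanging $O_1$ and $O_2$.

### Previous results

Hamel, Lavigne and Roques [1, Theorem 2.5] treat the symmetric model with symmetric data. For $\lambda\ge0$ and compactly supported data, they prove extinction. For $\lambda<0$ they prove $\limsup N_i>0$, and they obtain $\liminf N_i>0$ for data trapped between two multiples of the principal eigenfunction. They conjecture that $N_i\to-\lambda$.

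Alfaro, Hamel, Patout and Roques [2, Propositions 2.2 and 2.3] allow any $d$ and nonsymmetric, exponentially decaying data. They assume equal $r_i$, equal $g_i$ and uniform migration, and prove:

- $\limsup\max_iN_i\ge-\lambda$ if $\lambda<0$;
- $\liminf\min_iN_i=0$ if $\lambda=0$, for compactly supported data;
- extinction if $\lambda>0$, for compactly supported data.

They exhibit a steady state for the symmetric model, but state uniqueness only for a single habitat.

Mirrahimi [3] and Mirrahimi and Gandon [4] describe the steady states for $d=2$ and $n=1$ in the limit $\mu\to0$, allowing $g_1\ne g_2$. For a different class of equations, in which competition acts through a single weighted integral, Coville and Girardin [5] and Lou and Xin [6] give stability criteria and unstable examples, including Hopf bifurcations in [6].

I know of no earlier uniqueness, convergence or oscillation theorem for (1) at fixed $\mu>0$.

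### New results

**Theorem 1 (sharp threshold).** For any $d$, any parameters and any datum, (1) has a unique global solution in $X$. There are constants $0<c<C$, depending only on the parameters, such that for every $i$ and all large $t$,
$$
c\le N_i(t)\le C\quad\text{if }\lambda<0,\qquad\qquad c/t\le N_i(t)\le C/t\quad\text{if }\lambda=0.
$$
If $\lambda>0$, then $e^{\lambda t}N_i(t)$ stays between two positive constants for large $t$.

**Theorem 2 (uniqueness).** Let $d=2$, with arbitrary parameters. If $\lambda<0$, then (1) has exactly one nonzero nonnegative steady state $u^*$. If $\lambda\ge0$, it has none.

**Theorem 3 (convergence).** Let $d=2$ and $\lambda<0$. Then $u(t)\to u^*$ in $X$ in each of the following cases.

1. The model and the datum are symmetric. The convergence is then exponential.
2. The model is symmetric, and $m_D<\delta$ or $m_D\le\mu/3$.
3. $g_1=g_2=1$ and $m_D\le\frac1{10}\sqrt{\delta_{12}\delta_{21}}$, all other parameters being arbitrary.
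4. $r_i>n\mu\sqrt{g_i}/2$ for $i=1,2$, and all $\delta_{ij}$ lie below a positive threshold depending on the other parameters.

In cases 2–4 the datum is arbitrary. In the symmetric model both limiting population sizes equal $-\lambda$.

**Theorem 4 (oscillation).** Let $d=2$, $O_1=O_2$, $\mu>0$ and $1<g_1/g_2\le4$. For every sufficiently large $n$, there are $r_i$ and $\delta_{ij}$ for which $\lambda<0$ and (1) has a positive time-periodic solution with nonconstant population sizes. For suitable nearby parameters, $u^*$ is linearly unstable.

Case 1 of Theorem 3 is the conjecture of [1], and its proof is short. The main work lies in Theorem 2, cases 2 and 3 of Theorem 3, and Theorem 4. Theorem 4 shows that the hypothesis $g_1=g_2$ in case 3 cannot be removed, even when $m_D=0$.

I do not settle convergence for $g_1=g_2$ outside cases 1–4. In particular, nonsymmetric data in the symmetric model at intermediate migration rates remain open.

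The main tool is that the habitat history of an ancestral line is a ferromagnetic spin system. For $g_1=g_2$ this is the Ising representation of the spin–boson model, which goes back to Emery and Luther [7]; see [8] for susceptibility bounds by discretization. Section 4 follows the small-gain idea for monotone systems [9]. The mechanism behind Theorem 4 is Hutchinson's delayed logistic equation [10].

## 2. The threshold and the conjecture

### Linear facts

Each diagonal entry of $L$ is a harmonic oscillator, and all the potentials lie below a single potential $C-c|x|^2$. By Mehler's formula and the Dyson series in the migration terms, $e^{tL}$ is a compact analytic semigroup on $X$. Its kernel is continuous and satisfies
$$
0<k_t^{ij}(x,y)\le Ce^{-c(|x|^2+|y|^2)}, \tag{2}
$$
locally uniformly in $t>0$.

By the Krein–Rutman theorem, $L$ and its adjoint have positive continuous eigenvectors $\varphi,\psi$ for the eigenvalue $-\lambda$, with Gaussian decay and $\langle\psi,\varphi\rangle=1$. For some $\gamma>0$,
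$$
\|e^{t(L+\lambda)}f-\langle\psi,f\rangle\varphi\|\le Ce^{-\gamma t}\|f\|. \tag{3}
$$
Every nonnegative eigenvector is a multiple of $\varphi$, so $\lambda$ is the eigenvalue used in [1, 2].

### Proof of Theorem 1

The nonlinearity is a bounded quadratic map on $X$, so there is a unique local mild solution, classical for $t>0$. Viewing the $N_i$ as given coefficients shows that $0\le u\le e^{tL}u^0$. Hence the solution is global, and (2) justifies the integrations below.

The total size $N=\sum N_i$ satisfies $N'\le CN-N^2/d$. Thus $N\le K$ for $t\ge1$, with $K$ independent of the datum. Put $Z=\langle\psi,u\rangle>0$. Then
$$
Z'=-\lambda Z-\sum_iN_i\int\psi_iu_i, \tag{4}
$$
so $|Z'|\le(|\lambda|+K)Z$ for $t\ge1$. The potentials tend to $-\infty$ and $\psi>0$, so
$$
N'\le-(|\lambda|+K+1)N+CZ.
$$
It follows that $(N/Z)'\le-N/Z+C$. Therefore $N\le CZ$ for large $t$, with $C$ independent of the datum.

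Since $\psi$ vanishes at infinity, a fixed large ball then carries mass at least $cZ$. Combining this with (2) and the inequalities $e^{-K}e^Lu(t)\le u(t+1)\le e^Lu(t)$, we obtain for large $t$ and every $R$
$$
c_RZ(t)\mathbf 1_{|x|\le R}\le u_i(t,x)\le CZ(t)e^{-c|x|^2}. \tag{5}
$$
So each $N_i$ is comparable to $Z$, and (4) gives $c\le(1/Z)'-\lambda/Z\le C$. Integrating proves all three assertions. ∎

### Proof of Theorem 3, case 1

By symmetry, the two components of $e^{tL}u^0$ have the same mass $M(t)$. As observed in [1], substitution and uniqueness give
$$
u(t)=\frac{e^{tL}u^0}{1+\int_0^tM(s)\,ds}.
$$
By (3), $e^{\lambda t}e^{tL}u^0\to\langle\psi,u^0\rangle\varphi$ exponentially fast. The denominator multiplied by $e^{\lambda t}$ therefore converges exponentially to $\langle\psi,u^0\rangle\|\varphi_1\|/(-\lambda)$. Hence $u(t)\to-\lambda\varphi/\|\varphi_1\|$ exponentially. The limit is a steady state with both masses equal to $-\lambda$. ∎

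### Permanent solutions

Call a solution defined for all $t\in\mathbb R$ *permanent* if
$$
c_R\mathbf 1_{|x|\le R}\le u_i(t,x)\le Ce^{-c|x|^2}\qquad\text{for all }t,i,R, \tag{6}
$$
with positive constants. If $\lambda<0$, every forward orbit is bounded, hence precompact because the semigroup is compact. By (5), every point of its $\omega$-limit set lies on a permanent solution.

**Lemma 1.** A permanent solution with constant $N_i$ is stationary.

*Proof.* It solves $u'=\tilde Lu$, where $\tilde L=L-\operatorname{diag}(N_i)$. By (3) and (6), the principal eigenvalue of $\tilde L$ is $0$. Apply (3) to $u(t)=e^{T\tilde L}u(t-T)$ and let $T\to\infty$. ∎

Given Theorem 2, convergence therefore follows once we show that every permanent solution has constant population sizes.

## 3. Ancestral lines as a ferromagnet

From now on $d=2$. Put
$$
H_i=\frac{\mu^2}{2}\Delta+V_i,\qquad V_i=\frac{n\mu\sqrt{g_i}}2-\frac{g_i}2|x-O_i|^2,\qquad \rho_i=r_i-\delta_{ii}-\frac{n\mu\sqrt{g_i}}2.
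$$
The top eigenvalue of $H_i$ is $0$. Set $\kappa_1=\sqrt{\delta_{12}}$, $\kappa_2=\sqrt{\delta_{21}}$, $\delta=\kappa_1\kappa_2$ and $v_i=u_i/\kappa_i$. Then (1) becomes
$$
\partial_tv_i=H_iv_i-\theta_i(t)v_i+\delta v_j\quad(j\ne i),\qquad\theta_i=N_i-\rho_i. \tag{7}
$$
Up to a scalar factor depending on time, $v$ solves $v'=L_{h(t)}v$, where
$$
L_h=\begin{pmatrix}H_1-h&\delta\\ \delta&H_2+h\end{pmatrix},\qquad h(t)=\frac{\theta_1(t)-\theta_2(t)}2.
$$
For constant $h$, let $E(h)$ and $\varphi^h$ be the principal eigenvalue and eigenvector of $L_h$.

### The path measure

Identify habitats $1,2$ with spins $-1,+1$. Let $B$ be a Brownian motion with variance $\mu^2$ per unit time, started at $x_0$. Let $S$ be an independent spin flipping at rate $\delta$, started at $\sigma_0$.

Consider the solution of $v'=L_{h(s)}v$ issued from a point mass at $(x_0,\sigma_0)$. By the Feynman–Kac formula, its normalization at time $T$ is the law of $(B_T,S_T)$ under the weight
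$$
\exp\int_0^T\big(V_{S_s}(B_s)+h(s)S_s\big)\,ds. \tag{8}
$$

Let $\varepsilon=T/m$. On $I_k=((k-1)\varepsilon,k\varepsilon]$, replace $S_s$ in (8) by $\sigma_k=S_{k\varepsilon}$. The resulting weights are bounded and converge almost surely to (8) as $m\to\infty$. Before weighting, $(\sigma_k)$ has law proportional to $\exp(J_0\sum\sigma_{k-1}\sigma_k)$, where $\tanh J_0=e^{-2\delta\varepsilon}$.

We use three classical inequalities on $\{\pm1\}^m$.

- **FKG [11].** If the log-weight has nonnegative mixed second differences in every pair of distinct spins, then increasing functions have nonnegative covariance. Their expectations are then nondecreasing in the external fields. The hypothesis survives fixing some spins.
- **GKS [12].** For weights $\exp(\sum J_{kl}\sigma_k\sigma_l+\sum h_k\sigma_k)$ with $J_{kl},h_k\ge0$, any two products of spins have nonnegative covariance. In particular, $\mathbb E\sigma_k$ is nondecreasing in all couplings and fields.
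- **GHS [13].** For the same weights, $\partial^2\mathbb E\sigma_k/\partial h_j\partial h_l\le0$.

We also use a standard Gaussian computation. Let $x_0=0$ and let $g(s)>0$ be a step function. Under the weight $\exp\int(-g(s)|B_s|^2/2+f(s)\cdot B_s)\,ds$, the process $B$ is Gaussian with independent coordinates, covariance $G(s,s')$ and mean $\int G(s,s')f(s')\,ds'$. Here $G\ge0$ is the Green function of $-\mu^{-2}\partial_s^2+g(s)$, with a Dirichlet condition at $0$ and a Neumann condition at $T$.

**Lemma 2.** The ratio $q(h)=\|\varphi_2^h\|/\|\varphi_1^h\|$ is nondecreasing.

*Proof.* We check the FKG hypothesis for the discrete spins after integrating out $B$.

Suppose $g_1=g_2=g$. Choose coordinates with $O_{1,2}=\mp\beta e_1$. Up to constants and one-spin terms, integration over $B$ adds $\frac12\sum J_{kl}\sigma_k\sigma_l$ to the log-weight, where
$$
J_{kl}=g^2\beta^2\iint_{I_k\times I_l}G\ge0. \tag{9}
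$$
This holds for every $x_0$. The additional one-spin terms vanish when $x_0=0$.

Suppose $g_1\ne g_2$. Choose the origin so that $g_1O_1=g_2O_2=:f$, and take $x_0=0$. Up to one-spin terms, integration over $B$ adds $\Phi(g_{\sigma_1},\dots,g_{\sigma_m})$, where
$$
\Phi(\gamma)=\log\mathbb E\exp\sum_k\int_{I_k}\Big(-\frac{\gamma_k}2|B_s|^2+f\cdot B_s\Big)ds,\qquad\gamma\in(0,\infty)^m.
$$
Taking expectations in the corresponding weighted Gaussian measure,
$$
\partial_k\partial_l\Phi=\frac14\iint_{I_k\times I_l}\operatorname{Cov}(|B_s|^2,|B_{s'}|^2)=\frac14\iint_{I_k\times I_l}\big(2nG^2+4G\,\mathbb EB_s\cdot\mathbb EB_{s'}\big).
$$
This is nonnegative, because every $\mathbb EB_s$ is a nonnegative multiple of $f$. The map $\sigma\mapsto g_\sigma$ is the same monotone map at every site, so the FKG hypothesis holds.

In both cases $\mathbb P(\sigma_m=+1)$ is nondecreasing in $h$. Let $m\to\infty$ and then $T\to\infty$. By (3), the limit is $q/(1+q)$. ∎

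### Proof of Theorem 2

By (7), a steady state has $v$ proportional to some $\varphi^h$, with population sizes
$$
N_1^h=\rho_1+E(h)+h,\qquad N_2^h=\rho_2+E(h)-h.
$$
Nonzero nonnegative steady states therefore correspond bijectively to the numbers $h$ satisfying
$$
N_1^h>0,\qquad N_2^h>0,\qquad N_2^h/N_1^h=(\kappa_2/\kappa_1)\,q(h). \tag{10}
$$
Since $L_h$ is self-adjoint on $L^2$,
$$
E'(h)=\frac{\|\varphi_2^h\|_2^2-\|\varphi_1^h\|_2^2}{\|\varphi^h\|_2^2}\in(-1,1).
$$
Thus $N_1^h$ strictly increases and $N_2^h$ strictly decreases. Their difference is $2(h-h_0)$, where $h_0=(\rho_2-\rho_1)/2$, and at $h_0$ both equal $-\lambda$.

They are therefore both positive somewhere if and only if $\lambda<0$. In that case they are both positive on an open interval, across which $N_2^h/N_1^h$ strictly decreases from $+\infty$ to $0$. Since $q$ is positive, continuous and nondecreasing, (10) has exactly one solution. ∎

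## 4. Global convergence under explicit conditions

In this section $g_1=g_2=1$ and $O_{1,2}=\mp\beta e_1$, so $m_D=2\beta^2$. For $s\le s'$,
$$
G(s,s')=\frac{\mu\sinh(\mu s)\cosh(\mu(T-s'))}{\cosh\mu T},
$$
and $\int_0^TG(s,s')\,ds'\le1$ for every $s$. Given the spins, $B_T$ is Gaussian with covariance $\mu\tanh(\mu T)\,\mathrm{Id}$ and mean $x_0/\cosh(\mu T)+Ye_1$, where
$$
Y=\beta\int_0^TG(T,s)S_s\,ds\in[-\beta,\beta].
$$
In the discrete model, $Y=\sum w_k\sigma_k$ with $w_k\ge0$ and $\sum w_k=\beta(1-1/\cosh\mu T)$.

### 4.1 A comparison principle for trait distributions

We say that a density has *mixing law* $P$ if its normalization is the law of $ye_1+\sqrt\mu\,\xi$. Here $y\sim P$ takes values in $[-\beta,\beta]$, and $\xi$ is an independent standard Gaussian vector. Characteristic functions show that a mixing law is unique. We write $\preceq$ for stochastic order.

**Lemma 3.**

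(a) The density $\varphi_i^h$ has a mixing law $P_i^h$, which is stochastically nondecreasing in $h$. For every starting point, $P_i^h$ is the limit as $T\to\infty$ of the law of $Y$ given $S_T=i$.

(b) If $u$ is permanent and $h^-\le h(t)\le h^+$ for all $t$, then $u_i(t)$ has a mixing law $P_i(t)$, and
$$
P_i^{h^-}\preceq P_i(t)\preceq P_i^{h^+}.
$$

*Proof.* (a) By (3), every weak limit point of the conditional law of $Y$ is a mixing law of $\varphi_i^h$. Uniqueness gives convergence, and FKG gives monotonicity.

(b) Fix $t$ and $i$. Run the path measure from time $t-T$ with initial density $v(t-T)$, and condition on ending in habitat $i$. The starting point then has density $v(t-T)f_T/\|v_i(t)\|$. Here $f_T=U(t,t-T)^*\mathbf 1_i$, where $U$ is the evolution operator of (7) and $\mathbf 1_i$ is the indicator of habitat $i$.

Since $\langle f_T,v(t-T)\rangle=\|v_i(t)\|$, the bounds (6) give $\int_{|x|\le R}f_T\le C_R$ in both components. By (2), for a large fixed $R$,
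$$
\|f_{T+1}\|_\infty\le C\,C_R+\tfrac12\|f_T\|_\infty.
$$
Hence, for integer $T$, the densities of the starting point are all bounded by $Ce^{-c|x|^2}$.

Let $F$ be continuous and increasing on $[-\beta,\beta]$. For each starting point, FKG places the conditional expectation of $F(Y)$ between its values for the constant fields $h^-$ and $h^+$. By (a), these converge to $\int F\,dP_i^{h^\pm}$. The uniform bound above lets us average over the starting point by dominated convergence. It also shows that $x_0/\cosh\mu T\to0$ in probability. Any limit point of the law of $Y$ is therefore a mixing law of $u_i(t)$ with the stated bounds. ∎

Let $y_i(h)$ be the mean of $P_i^h$, and define the *loads*
$$
\ell_1(h)=\tfrac12\int(\beta+y)^2\,dP_1^h,\qquad\ell_2(h)=\tfrac12\int(\beta-y)^2\,dP_2^h.
$$
They lie in $[0,m_D]$. The load $\ell_1$ is nondecreasing, $\ell_2$ is nonincreasing, and stochastic order gives
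$$
|\ell_i(h)-\ell_i(h')|\le2\beta\,|y_i(h)-y_i(h')|. \tag{11}
$$
By reflection, $P_1^{-h}$ is the mirror image of $P_2^h$.

Integrating (7) for a permanent solution gives
$$
(\log N_i)'=-\theta_i(t)-\tilde\ell_i(t)+\delta\frac{\|v_j\|}{\|v_i\|}, \tag{12}
$$
where $\tilde\ell_i(t)$ is the load computed with $P_i(t)$. By Lemma 3, it lies between $\ell_i(h^-)$ and $\ell_i(h^+)$.

### 4.2 Estimates for constant fields

**Lemma 4.**

(a) If $\delta>\beta^2$, each $y_i$ is Lipschitz with constant $\beta/(\delta-\beta^2)$.

(b) On $h\ge0$, the function $y_2$ is concave and $\beta-y_2(h)\le\beta\delta^2/(\delta^2+2h^2)$. Consequently $\ell_2(h)\le\beta^2\delta^2/(\delta^2+2h^2)$.

(c) For $h\ge0$, we have $\ell_1(h)-\ell_2(h)\le\beta\,(y_1(h)+y_2(h))$.

*Proof.* We work in the discrete model with $x_0=0$ and $\sigma_0=+1$. At the end we let $m\to\infty$ and then $T\to\infty$.

(a) Condition on $\sigma_m=i$. Put $C_{kl}=\operatorname{Cov}(\sigma_k,\sigma_l)\ge0$ and $\eta_k=\beta\int_{I_k}B_s\cdot e_1\,ds$.

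Given $\eta$, the spins form a nearest-neighbour Ising chain in an external field, and hence a Markov chain. The conditional mean of a free spin $\sigma_{k+1}$ has the form $\tanh(J_0\sigma_k+a)$. As an affine function of $\sigma_k=\pm1$, it has slope
$$
\frac{\sinh2J_0}{\cosh2J_0+\cosh2a}\le\tanh J_0.
$$
Therefore
$$
0\le\operatorname{Cov}(\sigma_k,\sigma_l\mid\eta)\le C^0_{kl}:=e^{-2\delta\varepsilon|k-l|}.
$$
These conditional covariances are the partial derivatives of $M_k(\eta)=\mathbb E[\sigma_k\mid\eta]$. So $(C^0\eta)_k-M_k(\eta)$ is increasing in $\eta$.

Given $\sigma$, the vector $\eta$ equals $J\sigma$ plus Gaussian noise whose law does not depend on $\sigma$, with $J$ as in (9). Hence $\mathbb E[(C^0\eta)_k-M_k(\eta)\mid\sigma]$ is increasing in $\sigma$. By FKG,
$$
\operatorname{Cov}(M_k(\eta),\sigma_l)\le(C^0JC)_{kl}.
$$
The law of total covariance now gives $C\le C^0+C^0JC$ entrywise.

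The row sums of $J$ are at most $\beta^2\varepsilon$, and those of $C^0$ are at most $\coth\delta\varepsilon$. Thus $\chi=\varepsilon\max_k\sum_lC_{kl}$ satisfies
$$
\chi\le\varepsilon\coth(\delta\varepsilon)\,(1+\beta^2\chi).
$$
It follows that $\limsup_{m\to\infty}\chi\le1/(\delta-\beta^2)$, uniformly in $h$. Finally, $\partial_h\mathbb EY=\varepsilon\sum_{k,l}w_kC_{kl}\le\beta\chi$.

(b) Condition on $\sigma_m=+1$. All fields are then nonnegative, so GHS gives concavity. By GKS, deleting the couplings (9) and releasing the boundary spins can only decrease $\mathbb E\sigma_k$. Thus $\mathbb E\sigma_k$ is at least the magnetization of the infinite nearest-neighbour chain,
$$
\frac{\sinh\varepsilon h}{(\sinh^2\varepsilon h+e^{-4J_0})^{1/2}},\qquad e^{-2J_0}=\tanh\delta\varepsilon.
$$
In the limit, $y_2\ge\beta h/\sqrt{h^2+\delta^2}$. Now use $1-h/\sqrt{h^2+\delta^2}\le\delta^2/(\delta^2+2h^2)$ and $\ell_2\le\beta(\beta-y_2)$.

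(c) Without conditioning, GKS gives $\operatorname{Cov}(Y^2,\sigma_m)\ge0$. Hence $\int y^2\,dP_1^h\le\int y^2\,dP_2^h$. Expanding the squares in $\ell_1-\ell_2$ gives the claim. ∎

A bounded $C^1$ function on $\mathbb R$ approaches its supremum along a sequence on which its derivative tends to $0$, and likewise its infimum. We call using (12) along such sequences *evaluating at the extrema*.

### 4.3 Proof of Theorem 3, case 2

Let $u$ be permanent and write $\rho=\rho_1=\rho_2$. Put
$$
\overline N=\sup_{i,t}N_i(t),\qquad\underline N=\inf_{i,t}N_i(t),\qquad k=(\overline N-\underline N)/2.
$$
We must show that $k=0$.

Since $|h(t)|\le k$, both loads in (12) lie in $[\ell_2(k),\ell_1(k)]$. Evaluating at the extrema gives $\overline N\le\rho+\delta-\ell_2(k)$ and $\underline N\ge\rho+\delta-\ell_1(k)$. By Lemma 4(c),
$$
2k\le\ell_1(k)-\ell_2(k)\le\beta W,\qquad W:=y_1(k)+y_2(k)\ge0. \tag{13}
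$$

*Suppose $m_D<\delta$.* Since $y_1(0)+y_2(0)=0$, Lemma 4(a) gives $\beta W\le2k\beta^2/(\delta-\beta^2)$. As $\beta^2<\delta-\beta^2$, (13) forces $k=0$.

*Suppose $m_D\le\mu/3$.* All quantities below are taken at $h=k$. Let $z_1=\beta+y$ under $P_1^k$ and $z_2=\beta-y$ under $P_2^k$. Reflection and Lemma 3(a) give $z_2\preceq z_1$, and $\mathbb Ez_1-\mathbb Ez_2=W$.

Put $\alpha_i=\delta\|\varphi_j^k\|/\|\varphi_i^k\|$. Integrating the two eigenvalue equations and using (13),
$$
0\le\alpha_1-\alpha_2=2k+\ell_1-\ell_2\le2\beta W. \tag{14}
$$
Testing the $i$th eigenvalue equation against $x_1-y_i$ gives
$$
\alpha_i(y_2-y_1)=\mu\,\mathbb Ez_i+\operatorname{Cov}(z_i,z_i^2/2). \tag{15}
$$
The covariance for $i=1$ minus the covariance for $i=2$ equals $\mathbb EF(z_1)-\mathbb EF(z_2)$, where
$$
F(z)=\tfrac12z^3-\tfrac12(\mathbb Ez_1)z^2-\ell_2z.
$$
Since $\mathbb Ez_1\le2\beta$ and $\ell_2\le\beta^2$, we have $F'\ge-(\mathbb Ez_1)^2/6-\ell_2\ge-\frac56m_D$. By stochastic order, the difference of the covariances is at least $-\frac56m_DW$.

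Subtracting the two identities (15) and using (14),
$$
\big(\mu-\tfrac56m_D\big)W\le2\beta(\alpha_1-\alpha_2)\le2m_DW.
$$
Since $\mu>\frac{17}6m_D$, we get $W=0$. Hence $k=0$ by (13). ∎

### 4.4 Proof of Theorem 3, case 3

Rescale $t$, $x$ and $u$ so that $\delta=1$ while $g_i=1$. Then $m_D\le1/10$.

Let $u$ be permanent. Bars above and below denote suprema and infima over $t$. Put
$$
h^+=\frac{\overline\theta_1-\underline\theta_2}2,\qquad h^-=\frac{\underline\theta_1-\overline\theta_2}2,\qquad A=\frac{\sup\|v_2\|}{\sup\|v_1\|},\qquad a=\frac{\inf\|v_2\|}{\inf\|v_1\|}.
$$
Exchanging the habitats if necessary, assume $A\ge a$. Let $\Omega=h^+-h^-$, so that $2\Omega=\operatorname{osc}N_1+\operatorname{osc}N_2$. We must show that $\Omega=0$.

Evaluating (12) at the extrema gives
$$
\begin{aligned}
\overline\theta_1&\le A-\ell_1(h^-),&\qquad\underline\theta_1&\ge a-\ell_1(h^+),\\
\overline\theta_2&\le 1/A-\ell_2(h^+),&\underline\theta_2&\ge 1/a-\ell_2(h^-).
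\end{aligned} \tag{16}
$$
Write $D_i=|\ell_i(h^+)-\ell_i(h^-)|$. Then
$$
\operatorname{osc}N_1\le D_1+A-a,\qquad0\le\operatorname{osc}N_2\le D_2-\frac{A-a}{Aa}. \tag{17}
$$
Since $0\le(A-a)/(Aa)\le D_2$, adding these gives
$$
2\Omega\le D_1+\max(1,Aa)\,D_2. \tag{18}
$$

We first bound $Aa$. Let $k=\max(h^-,0)$ and $b=2k+1.1$. By (16), $2h^-\ge a-1/a-m_D$, so $a\le b$. Lemma 4(b) when $h^-\ge0$, and the bound $\ell_2\le m_D$ otherwise, give $D_2\le m_D/(1+2k^2)$. Hence
$$
aD_2\le\frac{2k+1.1}{10(1+2k^2)}<\frac15.
$$
By (17), $1/A\ge1/a-D_2\ge4/(5a)$. Thus $\max(1,Aa)\le\frac54b^2$.

Next, (11) and Lemma 4(a) give $D_i\le\frac{20}{19}m_D\Omega$. We claim that
$$
b^2D_2\le14\,m_D\Omega. \tag{19}
$$
For $k\le5/4$ this follows from $b\le3.6$. For $k>5/4$ we have $h^-=k$ and $b\le3k$. Then (11) and Lemma 4(b) give
$$
D_2\le2\beta\Omega\,\frac{y_2(k)-y_2(k/2)}{k/2}\le\frac{4m_D\Omega}{k(2+k^2)}.
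$$
Since $36k/(2+k^2)<14$, (19) follows in this case too.

Now (18) yields
$$
2\Omega\le\Big(\frac{20}{19}+\frac{35}2\Big)m_D\Omega\le1.9\,\Omega,
$$
so $\Omega=0$. ∎

## 5. Weak migration: proof of Theorem 3, case 4

Let $\eta=\max\delta_{ij}$ be small, so that the $\rho_i$ are bounded below by a positive constant. In this section constants do not depend on $\eta$.

A permanent solution satisfies $N\le K$. Let $G_i>0$ be the ground state of $H_i$, and put $Z_i=\int G_iu_i$. As in Section 2,
$$
Z_i'\ge(\rho_i-N_i)Z_i,\qquad N_i'\le-(K+1)N_i+CZ_i+\eta K.
$$
The first inequality gives $Z_i(s)\le e^{K(t-s)}Z_i(t)$ for $s\le t$. Integrating the second from $-\infty$ then gives $N_i\le CZ_i+\eta$. Thus $Z_i'\ge(\rho_i-\eta-CZ_i)Z_i$. Since $\inf_tZ_i>0$, we obtain $Z_i\ge c$ uniformly in $\eta$.

By compactness of the uncoupled semigroup, any sequence of permanent solutions with $\eta\to0$ has a subsequence converging locally uniformly in time. The limit solves the uncoupled system on $\mathbb R$, with $N\le K$ and $Z_i\ge c$.

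For this limit, $u_i/Z_i$ is a bounded solution of $w'=H_iw$ on $\mathbb R$, hence a constant multiple of $G_i$. Then $N_i$ solves a logistic equation and is bounded and bounded away from zero. So $N_i\equiv\rho_i^0:=r_i-n\mu\sqrt{g_i}/2$. Call this equilibrium $\bar u$. By invariance under time translation, $\sup_t\|u(t)-\bar u\|\to0$ as $\eta\to0$, uniformly over permanent solutions.

The uncoupled linearization at $\bar u$ is $w\mapsto H_iw-\bar u_i\int w$. It equals $-\rho_i^0$ on the span of $G_i$ and agrees with $H_i$ on the quotient by that span. It therefore generates an exponentially decaying semigroup.

The difference $w$ of two permanent solutions solves a small bounded perturbation of this linear equation. Duhamel's formula from $-\infty$ gives $\sup_t\|w\|\le o(1)\sup_t\|w\|$. For small $\eta$ the permanent solution is thus unique. It equals its own time translates, so it is stationary. ∎

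## 6. Oscillation: proof of Theorem 4

We choose parameters for which a typical individual of habitat 1 has just returned there, after its ancestors spent a nearly deterministic time in habitat 2. Competition in habitat 1 then acts with a delay.

Rescale so that $\mu^2=2$, $g_2=2$, $g_1=2\omega^2$ and $O_i=0$, where $1<\omega\le2$. Then
$$
H_i=\Delta-\omega_i^2|x|^2+n\omega_i,\qquad\omega_1=\omega,\quad\omega_2=1.
$$
In this section constants depend only on $\omega$, and $n$ is large. Set
$$
A=\Big(\frac{2\omega}{1+\omega}\Big)^{n/2},\quad\Gamma=\Big(\frac{1+\omega}2\Big)^{n/2},\quad\delta=\Gamma^{-1/4},\quad\Lambda=\delta^2A=\Big(\frac{8\omega^2}{(1+\omega)^3}\Big)^{n/4}.
$$
The number $\delta$ is exponentially small in $n$. The number $\Lambda$ is exponentially large, because $8\omega^2-(1+\omega)^3=(\omega-1)(1+4\omega-\omega^2)>0$.

Let
$$
\mathcal L=\begin{pmatrix}\tilde H_1&\delta\\ \delta&\tilde H_2\end{pmatrix},\qquad\tilde H_1=H_1-\epsilon,\quad\tilde H_2=H_2-4-\epsilon,
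$$
where $\epsilon$ is chosen so that the principal eigenvalue is $0$. The min–max principle gives $0\le\epsilon\le\delta^2/4$ and places the rest of the spectrum in $(-\infty,-1]$. By (2), the spectra on $L^1$ and $L^2$ coincide.

Let $\varphi$ be the positive null vector, $\Pi_i$ the projection onto component $i$, and $\nu_i(v)=\int v_i/\|\varphi_i\|$. Define
$$
P(t)=\nu_1(e^{t\mathcal L}\Pi_1\varphi),\qquad P_\infty=\lim_{t\to\infty}P(t)=\frac{\|\varphi_1\|_2^2}{\|\varphi\|_2^2},\qquad T=\frac{\log n}4.
$$
Since $\|\varphi_2\|_2\le\delta\|\varphi_1\|_2/4$, we have $1-P_\infty\le\delta^2/16$.

### 6.1 The response is almost a pure delay

**Lemma 5.** $\displaystyle\int_0^\infty(1+t/T)\,\big|P(t)-P_\infty\mathbf 1_{t>T}\big|\,dt\le C$.

*Proof.* **Step 1: Gaussian mixtures.** Let $\gamma_V$ be the centred Gaussian density with covariance $V\,\mathrm{Id}$. Direct substitution gives
$$
e^{tH_i}\gamma_{V_0}=\Big(\frac{1+\omega_iV_t}{1+\omega_iV_0}\Big)^{n/2}\gamma_{V_t}=\Big(\frac{1-\varrho_0}{1-\varrho_t}\Big)^{n/2}\gamma_{V_t},\qquad\varrho_t:=\frac{\omega_iV_t-1}{\omega_iV_t+1}=\varrho_0e^{-4\omega_it}. \tag{20}
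$$
Both semigroups thus preserve the closed cone $\mathcal C$ of positive mixtures of the $\gamma_V$ with $1/\omega\le V\le1$. By the Dyson series and (3), $\varphi_1,\varphi_2\in\mathcal C$.

Let $Q(f)=2^{n/2}\int e^{-\omega|x|^2/2}f$, so that $Q(\gamma_V)=(2/(1+\omega V))^{n/2}$. For $f\in\mathcal C$,
$$
Q(f)\le\|f\|\le\Gamma Q(f),\qquad Q(e^{tH_1}f)=Q(f),\qquad Q(e^{tH_2}f)\le Q(f). \tag{21}
$$
The last inequality holds because $V_t$ increases under $H_2$, while $(1+V)/(1+\omega V)$ decreases in $V$. Normalize $\varphi$ by $Q(\varphi_1)=1$.

**Step 2: one excursion dominates.** Put $\tau=n^2$ and $f=e^{\tau\tilde H_1}\varphi_1$. The equation $\mathcal L\varphi=0$ gives
$$
\varphi_2=\delta\int_0^\infty e^{a\tilde H_2}\varphi_1\,da,\qquad\varphi_1=f+\delta\int_0^\tau e^{b\tilde H_1}\varphi_2\,db. \tag{22}
$$
Hence $Q(\varphi_2)\le\delta/4$. Also $\varphi_1-f\in\mathcal C$, and $Q(\varphi_1-f)=1-e^{-\epsilon\tau}\le\delta^2\tau$. By (20), the mixture $f$ involves only variances in $[1/\omega,1/\omega+1/n]$. Therefore $c\le\|f\|\le C$.

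For $a>0$ and $0<b<\tau$, define
$$
M(a,b)=\delta^2\|e^{b\tilde H_1}e^{a\tilde H_2}f\|,\qquad\overline M=\iint M\,da\,db.
$$
Insert the first identity of (22) into the second, and replace $\varphi_1$ by $f$ in the double integral. By (21), the error in mass is at most $\Gamma\delta^4\tau^2=n^4$. Thus
$$
\|\varphi_1\|=\overline M+O(n^4). \tag{23}
$$

For $t\le\tau$, expand $1-P(t)=\nu_1(e^{t\mathcal L}\Pi_2\varphi)$ in the number of migrations. By (21), the terms with at least three migrations have total mass at most
$$
\Gamma Q(\varphi_2)\sum_{k\ge3}\frac{(\delta\tau)^k}{k!}=O(n^6).
$$
The term with one migration is
$$
\delta\int_0^te^{b\tilde H_1}e^{(t-b)\tilde H_2}\varphi_2\,db=\delta^2\int_0^t\!\int_{t-b}^\infty e^{b\tilde H_1}e^{a\tilde H_2}\varphi_1\,da\,db.
$$
Replacing $\varphi_1$ by $f$ again, we obtain
$$
(1-P(t))\,\|\varphi_1\|=\iint M(a,b)\mathbf 1_{b<t<a+b}\,da\,db+O(n^6). \tag{24}
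$$

**Step 3: the excursion lasts about $T$.** Apply (20) to an initial variance in $[1/\omega,1/\omega+1/n]$.

In habitat 2, $\varrho_0=-\frac{\omega-1}{\omega+1}+O(1/n)$. The mass factor after time $a$ is therefore comparable to $A(1+|\varrho_0|e^{-4a})^{-n/2}$.

On return to habitat 1, the new initial parameter $\varrho$ lies in $[0,1/3]$, and $\varrho\ge c$ when $a\ge1$. The mass factor after a further time $b$ is
$$
\Big(1+\frac{\varrho\,(1-e^{-4\omega b})}{1-\varrho}\Big)^{-n/2}.
$$

For $T\le a\le T+1$ and $b\le1/n$, these formulas give $M\ge c\Lambda/n$. Hence $\overline M\ge c\Lambda/n^2$. They also give, for all $a$ and $b$,
$$
M(a,b)\le C\Lambda e^{-4a}\exp\big(-cne^{-4a}-cn\min(b,1)\big),
$$
where for $a\le1$ we use $e^{-4a}\ge e^{-4}\min(b,1)$. With $s=a-T$, it follows that
$$
M/\overline M\le C\,e^{-4s}\exp(-ce^{-4s})\cdot ne^{-cn\min(b,1)}.
$$
Under the probability density $M/\overline M$ we therefore have $\mathbb E(a-T)^2+\mathbb Eb^2\le C$. By (23) and (24),
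$$
1-P(t)=\mathbb P(b<t<a+b)+O(n^8/\Lambda)\qquad(t\le\tau).
$$
So the part of the integral in the lemma over $[0,\tau]$ is at most
$$
\mathbb E\int_0^\infty(1+t/T)\,\big|\mathbf 1_{b<t<a+b}-\mathbf 1_{t<T}\big|\,dt+o(1)\le C.
$$

**Step 4: the tail.** The vector $\Pi_1\varphi-P_\infty\varphi$ is orthogonal to $\varphi$ in $L^2$. Its $L^2$ norm is at most $\|\varphi_1\|_2$, and $\|\varphi_1\|_2\le C^n\|\varphi_1\|$ because $\varphi_1\in\mathcal C$.

Comparison of the potentials bounds each component of $e^{\mathcal L}(1,1)$ by $e^{n+1}e^{H_2}1$. Positivity and self-adjointness then give $\|e^{\mathcal L}\|_{L^2\to L^1}\le C^n$. By the spectral gap, $|P(t)-P_\infty|\le C^ne^{-t}$ for $t\ge1$. The integral over $[n^2,\infty)$ thus tends to $0$. ∎

### 6.2 The bifurcation

For $k_1,k_2>0$, consider
$$
v'=\mathcal Lv-\sum_ik_i\big(\nu_i(v)-1\big)\Pi_iv. \tag{25}
$$
Set $\kappa_i=k_i/\|\varphi_i\|$ and $u_i=\kappa_iv_i$. Then (25) is exactly (1) with
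$$
\delta_{12}=\delta_{22}=\delta\kappa_1/\kappa_2,\qquad\delta_{21}=\delta_{11}=\delta\kappa_2/\kappa_1,\qquad\rho_1=k_1-\epsilon,\qquad\rho_2=k_2-4-\epsilon.
$$
The vector $\varphi$ is a steady state of (25). By Theorem 2 it is the only positive one, and $\lambda<0$. The linearization at $\varphi$ is
$$
\mathcal Aw=\mathcal Lw-\sum_ik_i\nu_i(w)\Pi_i\varphi.
$$

We use the Hopf theorem of Crandall and Rabinowitz [14, Theorem 1.11]. It applies to a smooth one-parameter family of semilinear equations whose linear part generates an analytic semigroup and has compact resolvent, as holds here on $X$. Its spectral hypotheses are:

- $i\zeta_0$, with $\zeta_0>0$, is an algebraically simple eigenvalue;
- $ij\zeta_0$ is not an eigenvalue for $j=0,2,3,\dots$;
- the simple eigenvalue crosses the imaginary axis with nonzero speed.

It yields nonconstant periodic solutions converging to the steady state. Their parameters tend to the critical value and their periods tend to $2\pi/\zeta_0$.

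We first check these hypotheses at $k_2=0$, with $k_1$ as the parameter. Let $\hat P(z)=\nu_1((z-\mathcal L)^{-1}\Pi_1\varphi)$ be the Laplace transform of $P$. By the Weinstein–Aronszajn formula for rank-one perturbations [15, IV.6], the eigenvalues of $\mathcal A$ in $\operatorname{Re}z>-1$ are the zeros of $z(1+k_1\hat P(z))$, counted with algebraic multiplicity. At $z=0$ this function equals $k_1P_\infty\ne0$.

Put $F(z)=\hat P(z/T)/T$. By Lemma 5,
$$
F(z)=P_\infty\frac{e^{-z}}z+R(z),\qquad|R(z)|+|R'(z)|\le C/T\quad\text{for }\operatorname{Re}z\ge0.
$$
The function $\operatorname{Im}(e^{-i\xi}/(i\xi))=-\cos\xi/\xi$ changes sign at $\pi/2$. So there are $\xi_n\to\pi/2$ such that $F(i\xi_n)$ is real and tends to $-2/\pi$. Choose
$$
k_1=-\frac1{TF(i\xi_n)}>0.
$$
Then $i\xi_n/T$ is an eigenvalue of $\mathcal A$.

There is no resonance, because uniformly in $j\ge2$,
$$
|F(ij\xi_n)|\le\frac1{2\xi_n}+\frac CT<|F(i\xi_n)|.
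$$
Moreover, $F'(i\xi_n)\to\frac2\pi\big(1-\frac{2i}\pi\big)$, so the eigenvalue is simple. Differentiating $F(z)=-1/(Tk_1)$ gives
$$
\operatorname{Re}\frac{dz}{dk_1}=\frac1{Tk_1^2}\operatorname{Re}\frac1{F'(i\xi_n)}>0.
$$

Now fix such an $n$. The operator $\mathcal A$ is sectorial with compact resolvent, and the $k_2$ term is a bounded perturbation. By perturbation theory for isolated eigenvalues and the implicit function theorem, all three hypotheses hold for small $k_2>0$ at a nearby value of $k_1$. Fix such a $k_2$. The Hopf theorem gives nonconstant periodic solutions $v$ of (25) near $\varphi$. The steady state is linearly unstable for slightly larger $k_1$.

It remains to check that these solutions are positive. Each solves $v'=(\mathcal L+D(t))v$ with a small real diagonal matrix $D(t)$. The period map of this linear equation is positive and compact, and it is close in norm to $e^{(2\pi/\zeta_0)\mathcal L}$. It therefore has one simple eigenvalue near $1$, and the rest of its spectrum lies in a smaller disc.

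Since the period map fixes $v(0)$, that eigenvalue equals $1$ and is the spectral radius. By the Krein–Rutman theorem, $v(0)$ is a multiple of a positive vector. The multiple is positive because $v(0)$ is close to $\varphi$.

Finally, a positive periodic solution is permanent by (5). By Lemma 1, its population sizes cannot both be constant. ∎

## References

1. F. Hamel, F. Lavigne, L. Roques, *Adaptation in a heterogeneous environment. I: Persistence versus extinction*, arXiv:2005.09869.
2. M. Alfaro, F. Hamel, F. Patout, L. Roques, *Adaptation in a heterogeneous environment II: To be three or not to be*, arXiv:2210.01681.
3. S. Mirrahimi, *A Hamilton–Jacobi approach to characterize the evolutionary equilibria in heterogeneous environments*, arXiv:1612.06193.
4. S. Mirrahimi, S. Gandon, *Evolution of specialization in heterogeneous environments: equilibrium between selection, mutation and migration*, Genetics 214 (2020).
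5. J. Coville, L. Girardin, *An abstract framework for a class of nonlocal structured population models: existence, uniqueness and stability of steady states*, arXiv:2512.13232.
6. Y. Lou, M.-Z. Xin, *Stability and instability of the unique positive steady state for a nonlocal population equation*, arXiv:2610.02620.
7. V. J. Emery, A. Luther, *Low-temperature properties of the Kondo Hamiltonian*, Phys. Rev. B 9 (1974).
8. D. Hasler, B. Hinrichs, O. Siebert, *Correlation bound for a one-dimensional continuous long-range Ising model*, arXiv:2104.03013.
9. D. Angeli, E. D. Sontag, *Monotone control systems*, IEEE Trans. Automat. Control 48 (2003).
10. G. E. Hutchinson, *Circular causal systems in ecology*, Ann. New York Acad. Sci. 50 (1948).
11. C. M. Fortuin, P. W. Kasteleyn, J. Ginibre, *Correlation inequalities on some partially ordered sets*, Comm. Math. Phys. 22 (1971).
12. D. G. Kelly, S. Sherman, *General Griffiths' inequalities on correlations in Ising ferromagnets*, J. Math. Phys. 9 (1968).
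13. R. B. Griffiths, C. A. Hurst, S. Sherman, *Concavity of magnetization of an Ising ferromagnet in a positive external field*, J. Math. Phys. 11 (1970).
14. M. G. Crandall, P. H. Rabinowitz, *The Hopf bifurcation theorem in infinite dimensions*, Arch. Rational Mech. Anal. 67 (1977).
15. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
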